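\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\one}{\mathbf{1}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\begin{document}

\title[Limit shapes for the character table]{Bloch-Okounkov functions and limit shapes for all columns of the character table of $S_n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The squares of the entries in a column of the character table of $S_n$ define a probability measure on partitions. The first column gives the Plancherel measure, and the average of all columns gives the uniform measure. We determine the limit shape and the local statistics of an arbitrary column. The shape is random in general. It is built from a random Fourier series and an infinitely divisible law, and the local limits are mixtures of determinantal processes. This extends the theorems of Logan-Shepp, Vershik-Kerov, and Borodin-Okounkov-Olshanski on the bulk of a Plancherel diagram to all conjugacy classes. The proof starts from the Fourier expansion of a refined Bloch-Okounkov function.
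\end{abstract}

\maketitle

\section{Introduction and statement of results}

To a partition $\lambda$ one attaches the subset $X(\lambda):=\{\lambda_i-i+\frac12: i\geq1\}$ of $\Z':=\Z+\frac12$. Bloch and Okounkov \cite{BO} evaluated the series
\[
F(t_1,\dots,t_r):=(q;q)_\infty\sum_\lambda q^{|\lambda|}\prod_{i=1}^r\sum_{x\in X(\lambda)}t_i^{x}
\]
in terms of theta functions. Bringmann and Milas \cite{BM} expressed its Fourier coefficients through Rogers' false theta function and found their asymptotics. Their Theorem 3.3 says that $X(\lambda)$ contains $r$ given positive sites for about $2^{-r}p(n)$ of the $p(n)$ partitions of $n$.

The series $F$ is a trace on the infinite wedge space, which has a bosonic basis as well as a fermionic one. The change of basis is the character table of $S_n$. Computing the trace in the bosonic basis therefore splits $F$ into one term for each conjugacy class. Let $\mu\vdash n$ have $m_k$ parts equal to $k$, let $z_\mu:=\prod_kk^{m_k}m_k!$, and put
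\[
P_\mu(\lambda):=\frac{\chi_\lambda(\mu)^2}{z_\mu},\qquad
F_\mu(t_1,\dots,t_r):=\sum_{\lambda\vdash n}P_\mu(\lambda)\prod_{i=1}^r\sum_{x\in X(\lambda)}t_i^{x}.
\]
By the orthogonality relations, the matrix $(P_\mu(\lambda))$ is doubly stochastic. Thus $F=(q;q)_\infty\sum_\mu q^{|\mu|}F_\mu$, and the Fourier coefficient
\[
\rho_\mu(x_1,\dots,x_r):=\operatorname{Coeff}_{t_1^{x_1}\cdots t_r^{x_r}}F_\mu(t_1,\dots,t_r)
\]
is the $P_\mu$-probability that $x_1,\dots,x_r\in X(\lambda)$. The measure $P_\mu$ records which characters are large at the class $\mu$. For other statistical questions about the character table, see \cite{PS}.

Two cases are classical. Let $\omega_\lambda$ be the boundary of the Young diagram, rotated by $45^\circ$ and scaled by $n^{-1/2}$. That is, $\omega_\lambda(u)=|u|$ for large $|u|$, and on the interval $|u\sqrt n-x|<\frac12$ the slope is $-1$ if $x\in X(\lambda)$ and $1$ otherwise. For $\mu=(1^n)$ we have the Plancherel measure. Its limit shape was found by Logan and Shepp \cite{LS} and Vershik and Kerov \cite{VK}, and Borodin, Okounkov, and Olshanski \cite{BOO} showed that $X(\lambda)$ is locally the discrete sine process. The average of $P_\mu$ over all $\mu$ is the uniform measure. It has a different limit shape \cite{V}, and nearby sites become independent \cite{O}. We know of no earlier limit theorem for other columns, apart from those such as $(k^m)$ that reduce to the Plancherel measure.

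Here we treat every column. Let $\phi_1,\phi_2,\dots$ be independent and uniform on $[0,2\pi]$, and define random numbers $c_j$ by
\begin{equation}\label{c}
c(\theta):=\exp\Big(2i\sum_{k\geq1}\sqrt{\frac{m_k}{k}}\,\sin(k\theta+\phi_k)\Big)=\sum_{j\in\Z}c_je^{ij\theta}.
\end{equation}
For $x,y\in\Z'$ and $u\in\R$, set
\[
K_\mu(x,y):=\sum_{b\in\Z',\,b<0}c_{x-b}\,\overline{c_{y-b}},\qquad
\Omega_\mu(u):=\sum_{j\in\Z}|c_j|^2\,\Big|u-\frac{j}{\sqrt n}\Big|.
\]
For fixed phases, $K_\mu$ is the correlation kernel of a Schur measure \cite{O}. Let $Y_\mu$ be a random integer with $\Prob(Y_\mu=j)=\E|c_j|^2$. Our first result needs no hypothesis on $\mu$.

\begin{theorem}\label{main}
Let $\mu$ be any partition of $n$.

\noindent{\rm(1)} For distinct $x_1,\dots,x_r\in\Z'$ we have
\begin{multline*}
\rho_\mu(x_1,\dots,x_r)=\E\det\big(K_\mu(x_i,x_j)\big)_{i,j=1}^r\\
+O\Big(n^{-\frac1{50}}+\sum_{i=1}^r\Prob\big(|Y_\mu-x_i|\leq n^{\frac14}\big)^{\frac12}\Big),
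\end{multline*}
where the implied constant depends only on $r$.

\noindent{\rm(2)} Let $\varepsilon>0$. If $n\geq n_0(\varepsilon)$, then a partition $\lambda$ with law $P_\mu$ can be coupled with the phases so that $\sup_u|\omega_\lambda(u)-\Omega_\mu(u)|\leq\varepsilon$ with probability at least $1-\varepsilon$.
\end{theorem}

The limits are governed by the probability measure
\[
\nu_\mu:=\sum_{k\geq1}\frac{km_k}{n}\,\delta_{k/\sqrt n}
\]
on $[0,\infty]$. Call a sequence of partitions $\mu\vdash n$ with $n\to\infty$ \emph{regular} if $\nu_\mu$ converges weakly to some $\nu$, each $km_k/n$ converges to some $a_k$, and
\[
\lim_{I\to\infty}\limsup_{n\to\infty}\max_{k>I}\frac{km_k}{n}=0.
\]
The last condition only shortens the formulas, and we remove it in Proposition \ref{general}. Put $\nu_0:=\nu-(\sum_ka_k)\delta_0$. The short cycles give the random Fourier series
\[
H(\theta):=2\sum_{k\geq1}\sqrt{a_k}\,\cos(k\theta+\phi_k).
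\]
The remaining cycles give an infinitely divisible random variable $Z$, independent of the phases, through the L\'evy-Khintchine formula
\[
\E e^{isZ}=\exp\Big(-\int_{[0,\infty]}\frac{2-2\cos sy}{y^2}\,d\nu_0(y)\Big).
\]

\begin{theorem}\label{limit}
Let $\mu$ run through a regular sequence, and let $\lambda$ have law $P_\mu$.

\noindent{\rm(1)} In the uniform norm, $\omega_\lambda$ converges in law to
\[
\omega(u):=\frac1{2\pi}\int_0^{2\pi}\E_Z\,|u-H(\theta)-Z|\,d\theta .
\]
This function is deterministic if and only if at most one $a_k$ is nonzero.

\noindent{\rm(2)} Let $x_n\in\Z'$ with $x_n/\sqrt n\to u$. If all $a_k$ vanish, assume that $u$ is not an atom of $Z$. Then $(\omega_\lambda,X(\lambda)-x_n)$ converges in law to $(\omega,\mathcal X)$, where, given the phases, $\mathcal X$ is the determinantal process on $\Z$ with kernel
\[
(j,\ell)\longmapsto\frac1{2\pi}\int_0^{2\pi}\Prob_Z\big(H(\theta)+Z>u\big)\,e^{-i(j-\ell)\theta}\,d\theta .
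\]
\end{theorem}

For $\mu=(1^n)$ we have $H(\theta)=2\cos(\theta+\phi_1)$ and $Z=0$, which gives back the shape of \cite{LS,VK} and the sine kernel of \cite{BOO}. For a typical $\mu$ we have $H=0$, and $Z$ is logistic. As a consequence, the asymptotic formula of Bringmann and Milas already holds in almost every single column.

\begin{corollary}\label{typical}
Let $\beta:=\pi/\sqrt6$. There are sets $\mathcal G_n$, containing $(1-o(1))p(n)$ partitions of $n$, such that for every sequence $\mu\in\mathcal G_n$ the shape $\omega_\lambda$ converges in $P_\mu$-probability to $\frac2\beta\log(2\cosh\frac{\beta u}2)$, and
\[
\sum_{\substack{\lambda\vdash n\\ x_1,\dots,x_r\in X(\lambda)}}\chi_\lambda(\mu)^2\sim\frac{z_\mu}{2^r}
\]
for all fixed distinct $x_1,\dots,x_r\in\Z'$.
\end{corollary}

The closest earlier work concerns measures that are determinantal from the start. Schur measures with fixed parameters, multiplied by a large factor, lead to the kernels above with $Z=0$; see \cite{O,BBW,W}. Periodic Schur measures lead to those with logistic $Z$ \cite{Bor,BB}. Schur measures with another kind of random parameters appear in \cite{N}. To reach $P_\mu$ one has to undo a Poissonization of every $m_k$. For the single parameter $m_1$ this is done in \cite{J,BOO}. In our setting the number of parameters may have order $\sqrt n$, and many of them stay bounded. We get around this by comparing a product of Laguerre polynomials with a product of Bessel functions, with an error that does not depend on the number of factors.

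Section 2 gives the exact formulas, and Section 3 proves the results above. In Section 4 we prove a companion statement for the rows of the character table. Fluctuations at the edge of the diagram are not considered.

\section{The Fourier expansion of $F_\mu(t_1,\dots,t_r)$}

We use the standard facts about the infinite wedge collected in \cite[Appendix A]{O}. This Hilbert space has an orthonormal basis $v_X$, indexed by the sets $X\subset\Z'$ that differ from $X(\emptyset)$ in finitely many sites. We write $v_\lambda:=v_{X(\lambda)}$. Up to sign, the operator $\psi_x$ fills the site $x$ and its adjoint $\psi_x^*$ empties it. They satisfy the canonical anticommutation relations. For $f\in\ell^2(\Z')$, the operator $\psi[f]:=\sum_bf(b)\psi_b$ has norm $\|f\|$.

For $k\neq0$ let $\alpha_k:=\sum_x\psi_{x-k}\psi_x^*$, and put $\psi(\zeta):=\sum_x\psi_x\zeta^x$ and $\psi^*(w):=\sum_x\psi_x^*w^{-x}$. Then $\alpha_k^*=\alpha_{-k}$, $\alpha_kv_\emptyset=0$ for $k>0$, and
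\begin{equation}\label{comm}
\begin{gathered}
[\alpha_k,\alpha_\ell]=k\delta_{k+\ell,0},\\
[\alpha_k,\psi(\zeta)]=\zeta^k\psi(\zeta),\qquad[\alpha_k,\psi^*(w)]=-w^k\psi^*(w).
\end{gathered}
\end{equation}
By the Murnaghan-Nakayama rule, the orthonormal bosonic basis is
\[
u_\mu:=z_\mu^{-1/2}\prod_k\alpha_{-k}^{m_k}\,v_\emptyset=z_\mu^{-1/2}\sum_{\lambda\vdash n}\chi_\lambda(\mu)\,v_\lambda .
\]

Fix distinct $x_1,\dots,x_r\in\Z'$ and consider the formal series
\[
\cO:=\psi(\zeta_1)\cdots\psi(\zeta_r)\,\psi^*(w_r)\cdots\psi^*(w_1).
\]
Its coefficient at $\prod_i(\zeta_i/w_i)^{x_i}$ is the projection onto the span of those $v_X$ with $x_1,\dots,x_r\in X$. By Wick's formula,
\[
\langle v_\emptyset,\cO v_\emptyset\rangle=\det\Big(\sum_{b<0}(\zeta_i/w_j)^b\Big)_{i,j=1}^r .
\]
Let $\Psi$ be a function on the torus $|\zeta_i|=|w_i|=1$ with absolutely convergent Fourier series. We denote by $\Lambda(\Psi)$ the coefficient of $\prod_i(\zeta_i/w_i)^{x_i}$ in $\Psi\cdot\langle v_\emptyset,\cO v_\emptyset\rangle$. Writing CT for the constant term, we have
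\begin{equation}\label{Lambda}
\Lambda(\Psi)=\sum_{\pi\in S_r}\operatorname{sgn}(\pi)\sum_{b_1,\dots,b_r<0}\operatorname{CT}\Big(\Psi\prod_{i=1}^r\Big(\frac{w_i}{\zeta_i}\Big)^{x_i}\Big(\frac{\zeta_i}{w_{\pi(i)}}\Big)^{b_i}\Big).
\end{equation}
For fixed $\pi$, each Fourier coefficient of $\Psi$ occurs at most once. Hence $\Lambda$ is continuous for the $\ell^1$-norm of the Fourier coefficients.

\subsection{Exact formula: Laguerre polynomials}
Put
\[
p_k:=\sum_{i=1}^r(\zeta_i^k-w_i^k),\qquad\eta_k:=\frac{p_kp_{-k}}k .
\]
On the torus, $0\leq\eta_k\leq4r^2/k$ for $k\geq1$. Let $L_m(y):=\sum_j\binom mj(-y)^j/j!$ be the Laguerre polynomial and $J_0$ the Bessel function, and define
\[
\cL_\mu:=\prod_kL_{m_k}(\eta_k),\qquad\cJ_\mu:=\prod_kJ_0\big(2\sqrt{m_k\eta_k}\big).
\]

\begin{theorem}\label{laguerre}
We have $\langle u_\mu,\cO u_\mu\rangle=\cL_\mu\langle v_\emptyset,\cO v_\emptyset\rangle$. In particular,
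\[
\rho_\mu(x_1,\dots,x_r)=\Lambda(\cL_\mu).
\]
\end{theorem}

\begin{proof}
By \eqref{comm}, $[\alpha_k,\cO]=p_k\cO$ for all $k\neq0$. Let $k>0$ and suppose that $\alpha_kv=0$. Then
\[
\alpha_k^m\cO\alpha_{-k}^mv=\cO(\alpha_k+p_k)^m\alpha_{-k}^mv=\sum_{j=0}^m\binom mjp_k^j\,k^{m-j}\frac{m!}{j!}\,\cO\alpha_{-k}^jv .
\]
Moreover, $\langle v,\cO\alpha_{-k}^jv\rangle=\langle v,(\alpha_{-k}-p_{-k})^j\cO v\rangle=(-p_{-k})^j\langle v,\cO v\rangle$. It follows that
\[
\langle\alpha_{-k}^mv,\cO\alpha_{-k}^mv\rangle=k^mm!\,L_m(\eta_k)\,\langle v,\cO v\rangle .
\]
We apply this once for each cycle length of $\mu$.
\end{proof}

This is a standard kind of normal ordering. For $r=1$, occupation numbers were obtained by bosonization by Sch\"onhammer and Meden \cite{SM}.

\begin{example}\label{one}
($r=1$) For $|t|>1$ we get
\[
F_\mu(t)=\frac1{t^{1/2}-t^{-1/2}}\prod_kL_{m_k}\Big(\frac{2-t^k-t^{-k}}k\Big).
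\]
Summing over $\mu$ with $\sum_mL_m(y)v^m=(1-v)^{-1}e^{-yv/(1-v)}$ yields the product formula of Bloch and Okounkov for $F(t)$.
\end{example}

\subsection{Random phases: Bessel functions}
Let $c_j$ be attached to $\mu$ by \eqref{c}. Since $|c(\theta)|=1$, convolution with $(c_j)$ is unitary. Therefore $K_\mu$ is an orthogonal projection on $\ell^2(\Z')$, and the functions $f_i(b):=c_{x_i-b}$ are unit vectors.

\begin{lemma}\label{bessel}
Let $\Pi:=\psi[f_1]\cdots\psi[f_r]\,\psi[f_r]^*\cdots\psi[f_1]^*$. For every partition $\kappa$ we have
\[
\Lambda(\cL_\kappa\cJ_\mu)=\E\langle u_\kappa,\Pi u_\kappa\rangle\in[0,1].
\]
In particular, $\Lambda(\cJ_\mu)=\E\det(K_\mu(x_i,x_j))_{i,j=1}^r$.
\end{lemma}

\begin{proof}
View $c$ as a function on the unit circle. Then
\[
\prod_{i=1}^rc(\zeta_i)\overline{c(w_i)}=\prod_k\exp\Big(2i\sqrt{m_k/k}\;\operatorname{Im}\big(e^{i\phi_k}p_k\big)\Big),
\]
and the expectation of this product is $\cJ_\mu$. The coefficient of $\zeta^{x_i}$ in $c(\zeta)\psi(\zeta)$ is $\psi[f_i]$. The coefficient of $w^{-x_i}$ in $\overline{c(w)}\psi^*(w)$ is $\psi[f_i]^*$. So the first claim follows from Theorem \ref{laguerre} for $\kappa$. The second is Wick's formula for $\kappa=\emptyset$.
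\end{proof}

We record three consequences of Parseval's identity. First,
\begin{equation}\label{moments}
\sum_j|c_j|^2=1,\qquad\sum_jj|c_j|^2=0,\qquad\sum_jj^2|c_j|^2=2|\mu| .
\end{equation}
Second, let $d\in\Z$, $\xi\in\R$, and $g_k:=4\sqrt{m_k/k}\,\sin(k\xi/2)$. Pairing $c(\theta+\frac\xi2)$ with $c(\theta-\frac\xi2)$ gives
\begin{equation}\label{parseval}
\sum_jc_{j+d}\overline{c_j}\,e^{ij\xi}=\frac{e^{-id\xi/2}}{2\pi}\int_0^{2\pi}\exp\Big(i\sum_kg_k\cos(k\theta+\phi_k)-id\theta\Big)d\theta .
\end{equation}
Third, taking expectations at $d=0$ gives $\E e^{i\xi Y_\mu}=\prod_kJ_0(g_k)$. Hence, if $\mu$ is the union of partitions $\kappa$ and $\mu'$ with no cycle length in common, then $Y_\mu$ has the law of the independent sum $Y_\kappa+Y_{\mu'}$.

\section{Asymptotics}

\subsection{Asymptotics of $\rho_\mu$}
We need a weak form of Hilb's approximation for Laguerre polynomials, and we include a proof.

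\begin{lemma}\label{hilb}
Let $y_0>0$. For $m\geq1$ and $0\leq y\leq y_0$ we have
\[
\big|L_m(y)-J_0(2\sqrt{my})\big|\ll_{y_0}(y/m)^{1/4}\min(1,my).
\]
\end{lemma}

\begin{proof}
Suppose that $my\leq1$. We compare the two power series, using
\[
0\leq m^j-m(m-1)\cdots(m-j+1)\leq\tbinom j2m^{j-1}.
\]
The difference is $O(my^2)$. This suffices because $y^4\leq y_0^2\,y/m$.

Suppose that $my\geq1$. By \cite[(5.4.1)]{Sz}, we have $L_m(y)=e^y\,\E J_0(2\sqrt{yG})$, where $G$ has density $e^{-t}t^m/m!$ on $(0,\infty)$. Now
\[
\E(\sqrt G-\sqrt m)^2\leq\E(G-m)^2/m\leq3,
\]
so $\Prob(G<m/4)\leq12/m\ll(y/m)^{1/4}$. Both $J_0(t)$ and $J_0'(t)$ are $O(t^{-1/2})$. For $G\geq m/4$ this gives
\[
\big|J_0(2\sqrt{yG})-J_0(2\sqrt{ym})\big|\ll(y/m)^{1/4}\,|\sqrt G-\sqrt m| .
\]
Finally, $(e^y-1)|J_0(2\sqrt{my})|\ll y(my)^{-1/4}\ll(y/m)^{1/4}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}\,{\rm(1)}]
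All constants depend only on $r$, and we may assume that $n$ is large. Put $T:=n^{1/12}$ and $R:=\frac12n^{1/4}$. Let $\kappa$ consist of the parts $k$ of $\mu$ with $km_k\leq T$, and let $\mu'$ consist of the other parts. Then $|\kappa|\leq T^2=n^{1/6}$.

\smallskip\noindent\emph{Step 1: a bound on the torus.}
Let $h_k:=\min(1,m_k\eta_k)$. Since $\eta_k\leq4r^2/k$, Lemma \ref{hilb} gives, for $m_k\geq1$,
\[
\big|L_{m_k}(\eta_k)-J_0(2\sqrt{m_k\eta_k})\big|\ll(km_k)^{-1/4}h_k .
\]
There is an absolute $\delta>0$ with $|J_0(2\sqrt y)|\leq1-2\delta\min(1,y)$ for $y\geq0$. So once $km_k$ exceeds some constant, both factors have modulus at most $e^{-\delta h_k}$. The remaining Laguerre factors are bounded in size and in number. Thus $\cL_\kappa$ and $\cL_\mu$ are $O(1)$ on the torus. Let $h$ be the sum of $h_k$ over the lengths in $\mu'$. Replacing the factors one at a time, we find
\[
|\cL_{\mu'}-\cJ_{\mu'}|\ll T^{-1/4}\,h\,e^{-\delta(h-1)}\ll T^{-1/4}.
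\]
Hence $\Psi:=\cL_\mu-\cL_\kappa\cJ_{\mu'}$ satisfies $\sup|\Psi|\ll T^{-1/4}$.

\smallskip\noindent\emph{Step 2: a bound for $\Lambda(\Psi)$.}
In the rest of the proof, $c$, $f_i$, and $\Pi$ refer to $\mu'$. For $|\operatorname{Im}\theta|\leq1/n$ we have
\[
|c(\theta)|\leq\exp\Big(\frac3n\sum_k\sqrt{km_k}\Big)\leq e^3,
\]
and so $|c_j|\leq e^{3-|j|/n}$. Recall that $\cJ_{\mu'}=\E\prod_ic(\zeta_i)\overline{c(w_i)}$. Also, $\cL_\mu$ and $\cL_\kappa$ are bounded Laurent polynomials with all exponents in $[-n,n]$. It follows that the terms of \eqref{Lambda} with $|b_i-x_i|>n^2$ for some $i$ contribute $O(1/n)$.

For fixed $\pi$, the other terms add up to the integral of $\Psi$ against a monomial times $r$ Dirichlet kernels. These have length at most $2n^2+1$ and depend on the independent variables $\zeta_i/w_{\pi(i)}$. Each has $L^1$-norm $O(\log n)$. Therefore $\Lambda(\Psi)\ll T^{-1/4}(\log n)^r$, and Theorem \ref{laguerre} gives
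\begin{equation}\label{step2}
\rho_\mu(x_1,\dots,x_r)=\Lambda(\cL_\kappa\cJ_{\mu'})+O(n^{-1/50}).
\end{equation}

\smallskip\noindent\emph{Step 3: removing a small partition.}
We claim that every partition $\widetilde\kappa$ with $|\widetilde\kappa|\leq R$ satisfies
\begin{equation}\label{step3}
\big|\Lambda(\cL_{\widetilde\kappa}\cJ_{\mu'})-\Lambda(\cJ_{\mu'})\big|\leq4\Delta,\qquad\Delta:=\sum_{i=1}^r\Prob\big(|Y_{\mu'}-x_i|\leq R\big)^{1/2}.
\end{equation}
Indeed, $u_{\widetilde\kappa}$ and $v_\emptyset$ are both killed by $\psi_b^*$ for $b>R$ and by $\psi_b$ for $b<-R$. By the anticommutation relations, they give the same expectation to any product of operators $\psi[f]$ and $\psi[f]^*$ in which every $f$ vanishes on $[-R,R]$. Setting each $f_i$ to zero on $[-R,R]$ changes $\Pi$ by at most $2\sum_i\|f_i\one_{[-R,R]}\|$ in norm. Since $\E\|f_i\one_{[-R,R]}\|^2=\Prob(|Y_{\mu'}-x_i|\leq R)$, the claim follows from Lemma \ref{bessel}.

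\smallskip\noindent\emph{Step 4: conclusion.}
The identity $J_0(2\sqrt{my})=e^{-m}\sum_jm^jL_j(y)/j!$ \cite[(5.1.16)]{Sz} converges absolutely for $y$ in any Banach algebra. It shows that $\cJ_\kappa=\E\,\cL_{\widetilde\kappa}$, where the multiplicities of $\widetilde\kappa$ are independent Poisson variables whose means are the multiplicities of $\kappa$. By Markov's inequality, $\Prob(|\widetilde\kappa|>R)\leq|\kappa|/R\ll n^{-1/12}$. Thus Lemma \ref{bessel} and \eqref{step3} give
\[
\Lambda(\cJ_\mu)=\Lambda(\cJ_\kappa\cJ_{\mu'})=\Lambda(\cJ_{\mu'})+O(\Delta+n^{-1/12}).
\]
Together with \eqref{step2}, and with \eqref{step3} for $\widetilde\kappa=\kappa$, this yields
\[
\rho_\mu(x_1,\dots,x_r)=\Lambda(\cJ_\mu)+O(\Delta+n^{-1/50}).
\]
Finally, $\E Y_\kappa^2=2|\kappa|$, so $\Prob(|Y_\kappa|\leq R)\geq\frac12$. Hence
\[
\Prob(|Y_{\mu'}-x_i|\leq R)\leq2\,\Prob(|Y_\mu-x_i|\leq2R),
\]
and Lemma \ref{bessel} completes the proof.
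\end{proof}

\begin{remark}
The second error term cannot be dropped. For $\mu=(n-1,1)$, Example \ref{one} gives $\rho_\mu(\frac12)\to1$, whereas $\E K_\mu(\frac12,\frac12)=\Prob(Y_\mu>0)\leq\frac12$.
\end{remark}

\subsection{Asymptotics of the shape}
Let $\cD$ be the set of $1$-Lipschitz functions $\omega\geq|u|$ with $\int(\omega(u)-|u|)\,du\leq2$. It contains $\omega_\lambda$, and it contains $\Omega_\mu$ by \eqref{moments}. For $\omega\in\cD$, the difference $\omega(u)-|u|$ is monotone on each half-line, hence at most $2/|u|$. So $\cD$ is compact in the uniform norm.

\begin{proposition}\label{merge}
Fix $r\geq0$. Let $\mu\vdash n$ and distinct $x_1,\dots,x_r\in\Z'$ depend on $n$ in such a way that $\Prob(|Y_\mu-x_i|\leq n^{1/4})\to0$ for each $i$. Let $\lambda$ have law $P_\mu$. Then, for every continuous $G:\cD\to\R$,
\[
\E\big[G(\omega_\lambda)\one_{x_1,\dots,x_r\in X(\lambda)}\big]-\E\big[G(\Omega_\mu)\det(K_\mu(x_i,x_j))_{i,j=1}^r\big]\longrightarrow0 .
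\]
\end{proposition}

\begin{proof}
The functionals $\omega\mapsto\frac12\int f(u)(1-\omega'(u))\,du$, with $f$ smooth and compactly supported, are continuous and separate the points of $\cD$. By the Stone-Weierstrass theorem, we may assume that $G$ is a product of $\ell$ of them. On the interval $|u\sqrt n-x|<\frac12$ we have
\[
\tfrac12(1-\omega_\lambda')=\one_{x\in X(\lambda)},\qquad\tfrac12(1-\Omega_\mu')=K_\mu(x,x).
\]
The difference in question is therefore a sum of the quantities
\[
\rho_\mu(x_1,\dots,x_{r+\ell})-\E\Big[\det(K_\mu(x_i,x_j))_{i,j=1}^r\prod_{j>r}K_\mu(x_j,x_j)\Big]
\]
over $x_{r+1},\dots,x_{r+\ell}=O(\sqrt n)$, with weights $O(n^{-\ell/2})$.

Tuples with a repeated site contribute $O(n^{-1/2})$. To the others we apply Theorem \ref{main}\,(1). The total error tends to zero, because Cauchy-Schwarz gives
\[
n^{-1/2}\sum_{x=O(\sqrt n)}\Prob\big(|Y_\mu-x|\leq n^{1/4}\big)^{1/2}\ll n^{-1/8}.
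\]
Now expand the determinant of size $r+\ell$. A permutation that moves an index $j>r$ contains a factor $K_\mu(x_j,x_i)$ with $i\neq j$. As $K_\mu$ is a projection, $\sum_x|K_\mu(x,x_i)|^2\leq1$. Summing over $x_j$ shows that such a permutation contributes $O(n^{-1/4})$. The remaining permutations give the subtracted term.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}\,{\rm(2)}]
Take any sequence $\mu\vdash n$ with $n\to\infty$. By compactness, the laws of $\omega_\lambda$ and $\Omega_\mu$ both converge along a subsequence. By Proposition \ref{merge} with $r=0$, the limits agree. Hence the Prokhorov distance between the two laws tends to zero uniformly in $\mu$. Strassen's theorem turns this into the required coupling.
\end{proof}

\subsection{The limit laws}
It remains to study the random measures
\[
\sigma_d:=\sum_jc_{j+d}\overline{c_j}\;\delta_{j/\sqrt n}\qquad(d\in\Z).
\]
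They determine both the shape and the kernel, since
\begin{equation}\label{sigma}
\Omega_\mu(u)=\int|u-y|\,d\sigma_0(y),\qquad K_\mu(x+d,x)=\sigma_d\big((x/\sqrt n,\infty)\big).
\end{equation}
The Fourier transform $\widehat\sigma_d(s):=\int e^{isy}d\sigma_d(y)$ is \eqref{parseval} with $\xi=s/\sqrt n$. In that formula,
\[
g_k=2\sqrt{\frac{km_k}{n}}\;\gamma\Big(s,\frac k{\sqrt n}\Big),\qquad\gamma(s,y):=\frac{2\sin(sy/2)}y .
\]
The function $\gamma(s,\cdot)$ extends continuously to $[0,\infty]$ and is bounded by $|s|$.

Cycle lengths that carry little mass average out. The following second moment argument goes back to Salem and Zygmund \cite{SZ}.

\begin{lemma}\label{average}
Let $B$ be a finite set of positive integers, and let $g_k$ $(k\in B)$ be real numbers with $\varepsilon:=\sum_Bg_k^4\leq1$. Put $W(\theta):=\sum_Bg_k\cos(k\theta+\phi_k)$. For every measurable $f$ with $|f|\leq1$,
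\[
\E\Big|\int_0^{2\pi}f(\theta)\Big(e^{iW(\theta)}-e^{-\frac14\sum_Bg_k^2}\Big)d\theta\Big|^2\ll\sqrt\varepsilon .
\]
\end{lemma}

\begin{proof}
Since $J_0(g)=e^{-g^2/4}+O(g^4)$ and $|J_0|\leq1$, we have
\begin{align*}
\E e^{iW(\theta)}&=\exp\Big(-\frac14\sum_Bg_k^2\Big)+O(\varepsilon),\\
\E e^{iW(\theta)-iW(\theta')}&=\exp\Big(-\frac12\sum_Bg_k^2\big(1-\cos k(\theta-\theta')\big)\Big)+O(\varepsilon).
\end{align*}
After expanding the square, the integrand is $O(\varepsilon+|\sum_Bg_k^2\cos k(\theta-\theta')|)$. The last sum has $L^2$-norm $O(\sqrt\varepsilon)$.
\end{proof}

We can now list all limit laws. Suppose that $\nu_\mu\to\nu$, and that there are distinct positive integers $k_1,k_2,\dots$, depending on $n$, with these properties:
\begin{itemize}
\item[(a)] $k_im_{k_i}/n\to a_i$ and $k_i/\sqrt n\to y_i\in[0,\infty]$ for each $i$;
\item[(b)] $\lim_{I\to\infty}\limsup_{n\to\infty}\max_{k\neq k_1,\dots,k_I}km_k/n=0$;
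\item[(c)] for uniform $\theta$, the law of $(\theta,k_1\theta,k_2\theta,\dots)$ modulo $2\pi$ converges weakly to a measure $d\tau(\theta,\theta_1,\theta_2,\dots)$.
\end{itemize}
Every sequence of partitions with $n\to\infty$ has such a subsequence: order the lengths by decreasing $km_k$ and use compactness. A regular sequence is the case $k_i=i$. Put $\nu_0:=\nu-\sum_ia_i\delta_{y_i}$. We relabel the phases so that the length $k_i$ has the phase $\phi_i$ for every $n$.

\begin{proposition}\label{general}
Under these assumptions, $\widehat\sigma_d(s)$ converges in probability to
\begin{equation}\label{genlimit}
e^{-\int\gamma(s,y)^2d\nu_0(y)}\int\exp\Big(2i\sum_{j\geq1}\sqrt{a_j}\,\gamma(s,y_j)\cos(\theta_j+\phi_j)-id\theta\Big)d\tau .
\end{equation}
For $d=0$ this is the Fourier transform of a random probability measure $\sigma_0^\infty$, and $\omega_\lambda$ converges in law to $u\mapsto\int|u-y|\,d\sigma_0^\infty(y)$.
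\end{proposition}

\begin{proof}
Fix $I$, and let $B$ be the set of lengths of $\mu$ other than $k_1,\dots,k_I$. Then $\sum_Bg_k^4\leq16s^4\max_Bkm_k/n$, which is small by (b). Condition on $\phi_1,\dots,\phi_I$ and apply Lemma \ref{average} to \eqref{parseval}. Letting $n\to\infty$, we obtain \eqref{genlimit} with the sum cut off at $j=I$ and with $\nu-\sum_{j\leq I}a_j\delta_{y_j}$ in place of $\nu_0$. The error in $L^2$ tends to zero as $I\to\infty$. The series in \eqref{genlimit} converges in $L^2$ with respect to $\tau$ and the phases, so the first claim follows.

Every subsequence has a further subsequence along which this convergence holds almost surely, for all $d$ and all rational $s$. For a Borel set $E$, Cauchy-Schwarz gives
\begin{equation}\label{CS}
|\sigma_d|(E)\leq\sigma_0(E)^{1/2},\qquad\int|y|\,d|\sigma_d|(y)\leq\sqrt2 .
\end{equation}
Along the further subsequence, each $\sigma_d$ therefore converges weakly, almost surely, to a measure $\sigma_d^\infty$ with Fourier transform \eqref{genlimit}. As $\sigma_0$ has second moment $2$, the functions $\Omega_\mu$ converge pointwise, hence in $\cD$. Theorem \ref{main}\,(2) gives the second claim.
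\end{proof}

\begin{proof}[Proof of Theorem \ref{limit}]
Here $y_j=0$, $\gamma(s,0)=s$, and $\theta_j=j\theta$. So \eqref{genlimit} says that
\[
\sigma_d^\infty(E)=\frac1{2\pi}\int_0^{2\pi}\Prob_Z\big(H(\theta)+Z\in E\big)\,e^{-id\theta}\,d\theta .
\]
This proves the convergence in (1).

If at most one $a_k$ is nonzero, a shift of $\theta$ removes the phase from $\omega$. Suppose instead that $a_k,a_\ell>0$ with $k\neq\ell$. By Khintchine's inequality, the series $H$ converges in every $L^p$ with $p<\infty$, jointly in $\theta$ and the phases. Regard $\frac1{2\pi}\int H(\theta)^{k+\ell}d\theta$ as a function of the phases. Its Fourier coefficient at $e^{i(\ell\phi_k-k\phi_\ell)}$ is
\[
\binom{k+\ell}{k}a_k^{\ell/2}a_\ell^{k/2}\neq0 .
\]
Hence the law of $H(\theta)$ for uniform $\theta$ is not deterministic. But $\omega$ determines this law, since $\omega''=2\sigma_0^\infty$ and $\E e^{isZ}$ has no zeros. This proves (1).

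For (2), note that $Y_\mu/\sqrt n$ converges in law to $H(0)+Z$. This variable has no atom at $u$. If all $a_k$ vanish, that is our assumption, and otherwise it has an independent summand with a density. So Proposition \ref{merge} applies to any finite set of sites $x_n+j$. Moreover, $\sigma_0^\infty(\{u\})=0$ almost surely. By \eqref{sigma}, \eqref{CS}, and the weak convergence in the previous proof,
\[
K_\mu(x_n+j,x_n+\ell)\longrightarrow\sigma^\infty_{j-\ell}\big((u,\infty)\big)
\]
in probability, and $\Omega_\mu\to\omega$ in probability. Thus the expectation of every function $G(\omega)\one_{A\subset\mathcal X}$, with $A\subset\Z$ finite, converges to the stated limit. These functions span a dense subspace of $C(\cD\times\{0,1\}^{\Z})$.
\end{proof}

\subsection{Typical columns and further examples}

\begin{proof}[Proof of Corollary \ref{typical}]
Let $\mu\vdash n$ be uniform and let $y>0$. The number of parts of size at least $y\sqrt n$, divided by $\sqrt n$, tends in probability to $-\beta^{-1}\log(1-e^{-\beta y})$; see \cite{V}. The measure $d\nu=y\,dy/(e^{\beta y}-1)$ has mass one, so $\nu_\mu\to\nu$ in probability. Choose $\mathcal G_n$ so that this convergence is uniform on $\mathcal G_n$. As $\nu$ has no atoms, every sequence $\mu\in\mathcal G_n$ is regular, with $H=0$. We compute
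\[
\E e^{isZ}=\exp\Big(-\sum_{j\geq1}\int_0^\infty\frac{2-2\cos sy}{y}\,e^{-j\beta y}dy\Big)=\prod_{j\geq1}\Big(1+\frac{s^2}{\beta^2j^2}\Big)^{-1}.
\]
The product equals $(\pi s/\beta)/\sinh(\pi s/\beta)$. This is the characteristic function of the logistic law $\Prob(Z>u)=1/(1+e^{\beta u})$. Now Theorem \ref{limit} gives the stated shape, and at $u=0$ its kernel is $\frac12\delta_{j,\ell}$.
\end{proof}

\begin{example}
(Involutions) Let $\mu=(1^{m_1}2^{m_2})$ with $a_1,a_2>0$. Then $Z=0$, and the local process is a sine process on one or two random arcs. The third moment of $\frac12\omega''$ is $6a_1\sqrt{a_2}\cos(2\phi_1-\phi_2)$. So the limit shape is almost surely not symmetric, although $P_\mu$ is invariant under transposition of diagrams.
\end{example}

\begin{example}
If $\max_kkm_k=o(n)$ and $\nu_\mu\to\nu$, then $\omega(u)=\E|u-Z|$. Away from atoms of $Z$, the sites are locally independent. Every probability measure $\nu$ on $[0,\infty]$ arises in this way. Hence every symmetric infinitely divisible law of variance at most $2$ occurs as $\frac12\omega''$. Cycles of length $o(\sqrt n)$ give the normal law.
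\end{example}

\begin{example}
Let $0<a<1$, and let $\mu$ consist of $\lfloor an\rfloor$ fixed points and a typical partition of the rest. After a shift of $\theta$, the kernel has the symbol
\[
\Big(1+\exp\frac{\beta(u-2\sqrt a\cos\theta)}{\sqrt{1-a}}\Big)^{-1}.
\]
This is the finite temperature sine kernel of \cite{Bor,BB}.
\end{example}

\begin{example}
The sequence $\mu=(k^m)$ with $k/\sqrt n\to y\in(0,\infty)$ is not regular. Here $|c_{kj}|=|J_j(2\sqrt{m/k})|$, so Theorem \ref{main} gives the polygonal limit shape $\sum_jJ_j(2/y)^2|u-jy|$.
\end{example}

\section{The rows of the character table}

We now fix $\lambda$ and choose $\mu$ with probability $\chi_\lambda(\mu)^2/z_\mu$. Equivalently, $\mu$ is the cycle type of a permutation $g$ chosen with probability $\chi_\lambda(g)^2/n!$. Expectation for this measure is the M\"oller transform of \cite{Z}. Let $h_k(\lambda)$ be the number of hooks of length $k$. It is known that $\E\,m_k=h_k(\lambda)/k$; see \cite{CMZ,Z}. The higher moments are just as simple.

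\begin{proposition}\label{rows}
Let $k_1,\dots,k_r$ be distinct, and assume that $h:=\min_ih_{k_i}(\lambda)\geq1$. For $j_1,\dots,j_r\geq1$ we have
\[
\E\prod_{i=1}^r\binom{m_{k_i}}{j_i}=\Big(1+O\Big(\frac1h\Big)\Big)\prod_{i=1}^r\Big(\frac{h_{k_i}(\lambda)}{k_i}\Big)^{j_i},
\]
where the implied constant depends only on $N:=j_1+\dots+j_r$.
\end{proposition}

\begin{proof}
The operator $\alpha_{-k}^j\alpha_k^j$ acts on $u_\mu$ by $k^jj!\binom{m_k}{j}$. So the left-hand side is $\|\prod_i\alpha_{k_i}^{j_i}v_\lambda\|^2$ divided by $\prod_ik_i^{j_i}j_i!$. Let $\ell_1,\dots,\ell_N$ list each $k_i$ exactly $j_i$ times. The vector $\prod_i\alpha_{k_i}^{j_i}v_\lambda$ is a signed sum over sequences of moves $x_s\mapsto x_s-\ell_s$, each from a filled site to an empty one. At step $s$ there are $h_{\ell_s}(\lambda)+O(1)$ possible moves. Put $M:=\prod_sh_{\ell_s}(\lambda)$.

Call a sequence generic if no difference $x_s-x_t$ with $s\neq t$ has the form $\ell_a-\ell_b$ or $\pm\ell_a$. There are $M(1+O(1/h))$ generic sequences and $O(M/h)$ others. A generic sequence empties $N$ sites and fills $N$ others. Any sequence with the same result must move each emptied site directly to a newly filled one. By genericity, it consists of the same moves. So this result is reached by exactly $\prod_ij_i!$ sequences. They have the same sign, because moves on disjoint sites commute.

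Every other result is reached by $O(1)$ sequences. To see this, join the two ends of each move. The highest site of each connected component is filled at the start and empty at the end, so there are at most $N$ choices for it. All sites of the component lie within $N$ steps $\pm\ell_a$ of that site. Altogether, the squared norm is $M\prod_ij_i!\,(1+O(1/h))$.
\end{proof}

The product in Proposition \ref{rows} gives the binomial moments of independent geometric variables. The method of moments yields the following statement.

\begin{corollary}
Let $\lambda$ and distinct $k_1,\dots,k_r$ vary so that $h_{k_i}(\lambda)\to\infty$ and $h_{k_i}(\lambda)/k_i\to\vartheta_i\in[0,\infty]$. Then $m_{k_1},\dots,m_{k_r}$ are asymptotically independent. If $\vartheta_i<\infty$, then $m_{k_i}$ tends to a geometric variable on $\{0,1,2,\dots\}$ with mean $\vartheta_i$. If $\vartheta_i=\infty$, then $k_im_{k_i}/h_{k_i}(\lambda)$ tends to an exponential variable with mean one.
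\end{corollary}

Thus the limit laws that Fristedt \cite{Fr} found for the multiplicities in a uniform partition appear in every single row with many hooks.

\end{document}
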